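\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Finitely generated simple N=6 3-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\g{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\G{\mathfrak{G}}
\def\J{\mathcal{J}}
\def\V{\mathcal{V}}
\def\HH{\mathcal{H}}
\def\Y{\mathcal{Y}}
\def\ad{\mathop{\rm ad}}
\def\ord{{\rm ord}}
\def\End{\mathop{\rm End}}
\def\Hom{\mathop{\rm Hom}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\maketitle
\begin{abstract}
Simple $N=6$ $3$-algebras have been classified in the finite-dimensional and in the linearly compact case. We replace these hypotheses by finite generation. We prove that the bracket of a finitely generated simple $N=6$ $3$-algebra, algebraic or physical, comes from an associative product, a Poisson bracket or the Nambu bracket. The infinite-dimensional ones without subalgebras of small codimension consist of the symmetric and skew elements of a $*$-simple associative algebra.
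\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The matter fields of a $3$-dimensional Chern-Simons theory with $N=6$ supersymmetry take values in an $N=6$ $3$-algebra \cite{ABJM}, \cite{BL}. This is a complex vector space with a $3$-bracket such that
$$[a,b,c]=-[c,b,a],\qquad [a,b,[x,y,z]]=[[a,b,x],y,z]-[x,[b,a,y],z]+[x,y,[a,b,z]].$$
The bracket is linear in the outer arguments. In the middle one it is linear for {\it algebraic} and anti-linear for {\it physical} $3$-algebras.

The finite-dimensional simple ones are known \cite{K1}, \cite{FF}, \cite{P}, and Cantarini and Kac classified the linearly compact ones \cite{CK1}, \cite{CK2}. All their examples come from three formulas:
$$abc-cba,\qquad \{a,b\}c+\{a,c\}b+a\{b,c\},\qquad \det\frac{\partial(a,b,c)}{\partial(x_1,x_2,x_3)}.$$
Linear compactness, however, supplies a subalgebra of finite codimension, hence local coordinates, from the start. It says nothing about non-commutative examples, such as the Weyl algebra with the first bracket. One would like to know whether the fundamental identity has simple solutions of a fourth kind.

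The main result of the paper, Theorem \ref{main}, says that there are none among finitely generated $3$-algebras. No topology, grading, growth condition or invariant form is assumed.

For Jordan triple systems the corresponding question was answered by Zelmanov \cite{Z}. An $N=6$ $3$-algebra is a purely odd analogue of such a system. It has no idempotents and its Grassmann envelope is locally nilpotent, so Zelmanov's theorem does not apply to it. The closest result we know in the super case is due to Shestakov and Zelmanov \cite{SZ}: a simple unital Jordan superalgebra is one of the known ones or lies in a certain proper subvariety. In our setting there is no unit, and we also treat the algebras which satisfy identities. These take up most of the work.

The proof rests on a dichotomy. If there is a subalgebra of codimension at most $2$, we analyze it directly (Section 3). Otherwise the multiplication algebra has finite length. We then study generic elements modulo the maps which factor through scalar forms, and show that any two of them interact after a bounded number of brackets (Section 4). This excludes all identities except those of matrices (Section 5).

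Several tools are borrowed. Absorbers of inner ideals and hermitian ideals are Zelmanov's, and absorbers are combined with finite multiplicative length in \cite{SZ}. Our order of a tensor extends Kostrikin's thickness of a sandwich \cite{Ko}. Our negligible maps are those of finite strength, or partition rank \cite{AH}, \cite{N}. The filtrations are those of Guillemin and Weisfeiler \cite{G}.

We do not classify the conjugations of the algebras obtained, nor the simple subalgebras of Poisson algebras, and we leave open whether finite generation can be dropped. The base field is $\C$.

\section{Examples of $\mathbf{N=6}$ 3-algebras}

Algebraic and physical $3$-algebras are best treated together, as pairs.

\begin{definition}\em
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a consistently $\Z$-graded Lie superalgebra. The spaces $V^\pm=\g_{\pm1}$ with the brackets
$$[a,b,c]=[[a,b],c]\qquad (a,c\in V^\pm,\ b\in V^\mp)$$
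form an {\it $N=6$ pair} $V$. It is {\it simple} if $\g$ can be chosen simple.
\end{definition}

Up to a sign these are the anti-Jordan pairs of \cite{FF}. By Palmkvist's construction \cite{P}, \cite[\S2]{CK2}, a simple algebraic (resp.\ physical) $N=6$ $3$-algebra is the space $V^-$ of a simple pair. Its bracket is $[a,\sigma(b),c]$, where $\sigma$ is a linear (resp.\ anti-linear) graded conjugation of $\g$. If the $3$-algebra is finitely generated, so is the pair.

\begin{example}\label{exA}\em
For an associative algebra $R$, the bracket $abc-cba$ makes $(R,R)$ an $N=6$ pair. Its subpairs are said to be of {\it associative type}. If $R=R_{-1}\oplus R_0\oplus R_1$ is graded and has an involution $*$ preserving the grading, we have the subpair
$$H(R,*)=\bigl(\{a\in R_1\mid a^*=a\},\ \{b\in R_{-1}\mid b^*=-b\}\bigr).$$
For $R=R'\oplus R'^{\,\rm op}$ with the exchange involution it is $(R'_1,R'_{-1})$. The pairs of $psl(m,n)$ and $P(n)$ have this form. If $R$ is the Weyl algebra, then $(R,R)$ is simple and finitely generated.
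\end{example}

\begin{example}\label{exP}\em
For a Poisson algebra $F$, the bracket $\{a,b\}c+\{a,c\}b+a\{b,c\}$ makes $(F,F)$ an $N=6$ pair. Its subpairs are of {\it Poisson type}. The linear functions on a symplectic space give the pair of $osp(2,2n)$.
\end{example}

\begin{example}\label{exN}\em
Consider the linearly compact Lie superalgebras $SHO(3,3)$, $SKO(2,3;\beta)$ and $S(1,2)$, graded by giving degree $0$ to the even and degree $1$ to the odd indeterminates. Dense subpairs of their pairs are of {\it Nambu type}. The name is explained by the formulas in \cite[\S1]{CK2}. The first bracket is the Jacobian on $\C[[x_1,x_2,x_3]]/\C$. The second is its restriction to functions $e^{x_3}f(x_1,x_2)$ and $e^{\beta x_3}g(x_1,x_2)$, for the volume form $e^{(1+\beta)x_3}dx_1dx_2dx_3$. The third is its restriction to functions $x_2f(x_1)+x_3g(x_1)$.
\end{example}

A proper subpair $H\subset V$ is called {\it large} if $\dim V^+/H^+\le2$ and $\dim V^-/H^-\le 2$.

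\begin{theorem}\label{main}
Let $V$ be a finitely generated simple $N=6$ pair.
\begin{itemize}
\item[(a)] $V$ is of associative, Poisson or Nambu type.
\item[(b)] If $V$ is infinite-dimensional and has no large subpair, then $V\cong H(R,*)$, where $R$ is generated by $V$ and has no non-zero proper graded $*$-ideals.
\end{itemize}
\end{theorem}
\pf
A finite-dimensional simple pair is that of $psl(m,n)$, $P(n)$ or $osp(2,2n)$ \cite{K1}, \cite{FF}. If $V$ is infinite-dimensional and has a large subpair, (a) is Proposition \ref{large}. The remaining case is (b), which is Proposition \ref{herm}.
\qed

\begin{corollary}
Let $A$ be a finitely generated simple algebraic (resp.\ physical) $N=6$ $3$-algebra. There are injective maps $\iota$ and $\kappa$ from $A$ to the two components of one of the pairs of Examples \ref{exA}--\ref{exN}, with $\iota$ linear and $\kappa$ linear (resp.\ anti-linear), such that $\iota([a,b,c])=[\iota(a),\kappa(b),\iota(c)]$.
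\end{corollary}

\section{Short gradings and Jordan pairs}

From now on $V$ is an infinite-dimensional simple pair with generators $x_1,\dots,x_r\in V^+\cup V^-$. We write $\g$ for its simple Lie superalgebra, $L=\g_0=[V^+,V^-]$, and $M$ for the unital algebra generated by $\ad\g$. By the PBW theorem $V^\pm$ are irreducible $L$-modules. Both are infinite-dimensional, since $V^\pm$ embeds in $\Hom(\Lambda^2V^\mp,V^\mp)$. They have countable dimension, so $\End_LV^\pm=\C$. Since $\g$ is perfect,
\begin{equation}\label{width}
\g=\textstyle\sum_l[x_l,\g].
\end{equation}

If $\mathfrak L$ is an ordinary Lie algebra with a short grading, then $(\mathfrak L_1,\mathfrak L_{-1})$ is a Jordan pair with $\{x,y,z\}=[[x,y],z]$ and $Q_xy=\frac12\{x,y,x\}$; see \cite{L}. We write $x^{(n,y)}$ for the $n$-th power of $x$ in the $y$-homotope. An {\it absolute zero divisor} is an element $x$ with $Q_x=0$. A Jordan pair is {\it non-degenerate} if it has none except $0$, and {\it special} if it embeds in an associative algebra with the product $xyz+zyx$. An {\it $s$-identity} is a multilinear Jordan polynomial vanishing on all special pairs. Multilinear identities pass between Jordan pairs and $N=6$ pairs by the sign rule.

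For a subalgebra $\kk$ of a Lie (super)algebra $\mathfrak L$ put $\kk^{(0)}=\kk$ and $\kk^{(j+1)}=\{x\in\kk^{(j)}\mid[x,\mathfrak L]\subset\kk^{(j)}\}$. Then
\begin{equation}\label{filt}
[\kk^{(i)},\kk^{(j)}]\subset\kk^{(i+j)},
\end{equation}
and $\kk^{(1)}$ is the kernel of the action of $\kk$ on $\mathfrak L/\kk$. Suppose that $\mathfrak L$ has a short grading and that $\kk$ is graded and contains $\mathfrak L_{-1}$. Then $\mathfrak L/\kk$ has only two degrees, so $\kk_1\kk_1$ and $\kk_{-1}\kk_{-1}$ act on it as zero. This applies to
$$\kk_H=\mathfrak L_{-1}\oplus\{X\in\mathfrak L_0\mid [X,H]\subset H\}\oplus H,$$
where $H\subset\mathfrak L_1$ is an {\it inner ideal}, that is, $[[H,\mathfrak L_{-1}],H]\subset H$.

\begin{lemma}\label{two}
Suppose that $\g$ has a non-zero graded homomorphism to an associative algebra $R$ in which $(V^+)^2=(V^-)^3=0$. Then $V$ is of associative type.
\end{lemma}
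\pf
We may assume that $\g$ generates $R$. By PBW, $R_j=0$ unless $-2\le j\le1$. Hence $R_{-2}$ generates a nilpotent ideal, which cannot contain $\g$. Modulo this ideal $(V^\pm)^2=0$, so $[[a,b],c]=abc-cba$.
\qed

We shall use the following results on ordinary Lie algebras and Jordan pairs over $\C$.

\begin{theorem}\label{cited}
\begin{itemize}
\item[(a)] {\rm\cite{KZ}} A Lie algebra generated by finitely many elements $c$ with $(\ad c)^2=0$ is nilpotent.
\item[(b)] {\rm\cite{Z}, \cite{DA}, \cite{DM}} The free special Jordan pair $\mathfrak S$ of countable rank has a non-zero ideal $\HH$, stable under substitutions, such that $h_1\cdots h_n+h_n\cdots h_1\in\HH$ for odd $n$ and $h_i\in\HH$ of alternating signs. It can be chosen so that, for some $N$, the following holds. A non-degenerate Jordan pair on which $\HH$ and all $s$-identities vanish is a subdirect product of subpairs of Jordan pairs over fields in which $x^{(1,y)},\dots,x^{(N,y)}$ are linearly dependent for all $x,y$.
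\end{itemize}
\end{theorem}

The last assertion combines the decomposition of a non-degenerate pair into strongly prime ones with the classification of the strongly prime pairs of Clifford type.

\section{Subpairs of small codimension}

\begin{lemma}\label{length}
If $V$ has no large subpair, then for some $k$ the algebra $M$ is spanned by products of at most $k$ elements of $\g$. Moreover, the image of $U(L)$ in $\End V^\pm$ is spanned by products of at most $k$ elements of $L$.
\end{lemma}
\pf
Filter $M$ by the length of products, and let $B$ be the quotient of ${\rm gr}\,M$ by the ideal generated by $V^\pm$. The fifth power of this ideal is zero, since $(V^\pm)^3=0$ in $M$. So for the first claim it suffices to prove that $B_j=0$ for some $j$. The second claim then follows by PBW. Applying $\ad b_1\ad b_2\ad b_3$ to $a_1a_2a_3=0$, where $a_i\in V^+$, $b_i\in V^-$, gives $\det([a_i,b_j])=0$ in $B$.

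Suppose that for each $j$ there is $X_j\in L$ with $X_j^j\ne0$ in $B$. Then $X=(X_j)$ is not nilpotent in $\prod_jB/\bigoplus_jB$, so $\pi(X)\neq0$ for a homomorphism $\pi$ of this ring to a field $K$. On the pair $V^{\mathbb N}\otimes K$ consider the $K$-bilinear form $p(a,b)=\pi([a,b])$. It has rank at most $2$. Its kernels $H^\pm$ form a subpair: if $a,c\in H^+$ and $b\in H^-$, then for every $d$
$$p([a,b,c],d)=\pi([[a,b],[c,d]])=-\pi([[c,d],[a,b]])=0,$$
and similarly for the other sign. By (\ref{width}) some $x_l$ is not in $H$. Hence $V\otimes K$ has a large subpair. Such a subpair is given by countably many scalars satisfying polynomial equations over $\C$. The Nullstellensatz holds for $\C$-algebras of countable dimension, so $V$ has a large subpair as well.
\qed

For $u\in V^+\otimes V^-$ let $D_u$ be the action on $V^+\otimes V^-$ of the image of $u$ in $L$.

\begin{lemma}\label{poisson}
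If a bilinear form $p$ of rank one on $V^+\times V^-$ vanishes on all $D_uv+D_vu$, then $V$ is of Poisson type.
\end{lemma}
\pf
The quotient $\tilde L$ of $V^+\otimes V^-$ by these elements is a Lie algebra with $[u,v]=D_uv$, and $p\in\tilde L^*$. The largest $\tilde L$-stable ideal of $S(\tilde L)$ vanishing at $p$ is prime \cite[3.3.2]{D}. It contains the $2\times2$ minors of the matrix $(a\otimes b)$. In the Poisson field $F$ of fractions of the quotient we therefore have $a\otimes b=\alpha(a)\beta(b)$, with non-zero linear maps $\alpha:V^+\to F$ and $\beta:V^-\to F$. Computing $\{X,\alpha(c)\beta(d)\}$ for $X\in\tilde L$, we find $\mu(X)\in F$ such that
$$\alpha(Xc)=\{X,\alpha(c)\}+\mu(X)\alpha(c),\qquad\beta(Xd)=\{X,\beta(d)\}-\mu(X)\beta(d).$$
From $[a,b,a]=0$ we get $\mu(a\otimes b)=\{\alpha(a),\beta(b)\}$. Thus $(\alpha,\beta)$ is a homomorphism to the pair of Example \ref{exP}. It is injective since $V$ is simple.
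\qed

\begin{lemma}\label{compact}
If $\g$ has a proper graded subalgebra $\kk$ of finite codimension, then $V$ is of associative, Poisson or Nambu type.
\end{lemma}
\pf
The $\kk^{(j)}$ have finite codimension and zero intersection. Let $\bar\g$ be the completion, a linearly compact Lie superalgebra, and $T=\g/\kk$. The graded dual of ${\rm gr}\,\bar\g$ is a finitely generated $S(T)$-module, so its socle is finite-dimensional. This means that $[T,{\rm gr}_{j+1}]={\rm gr}_j$ for large $j$. Hence a closed ideal which maps onto $T$ has finite codimension. It then meets $\g$, and so equals $\bar\g$. By Zorn's lemma $\bar\g$ has a maximal proper closed graded ideal. The quotient is topologically simple, because bracketing a non-zero element with $V^+$ at most twice produces a non-zero homogeneous element. It contains $\g$ as a dense subalgebra.

By \cite{K2} and the list in the proof of \cite[Proposition 3.3]{CK1}, an infinite-dimensional simple linearly compact Lie superalgebra with a short consistent grading is one of
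$$W(m,1),\quad S(m,1),\quad H(2k,2),\quad K(2k+1,2),\quad S(1,2),\quad SKO(2,3;\beta),\quad SHO(3,3).$$
The first two act on $\C[[x_1,\dots,x_m]]\otimes\Lambda(\xi)$, which has two degrees, and Lemma \ref{two} applies. For the next two, the Poisson or contact bracket of $a\xi_1$ and $b\xi_2$ is $\pm ab$ modulo $\xi_1\xi_2$. So Lemma \ref{poisson} applies to $p(a,b)=a(0)b(0)$. The last three are those of Example \ref{exN}.
\qed

\begin{lemma}\label{codim2}
Let $H\subset V^+$ be an inner ideal of codimension $2$ such that $[H,V^-]$ acts irreducibly on $E=V^+/H$. If $\kk_H$ has infinite codimension, then $V$ is of associative type.
\end{lemma}
\pf
Write $\g/\kk_H=T\oplus E$, where $T$ is a quotient of $L$, and let $\rho$ be the action of $\kk_H$. Then $\rho(H)\subset\Hom(T,E)$ has zero common kernel. For $\Y=\rho(V^-)\subset\Hom(E,T)$ we have $\Y E=T$. Also
\begin{equation}\label{rho}
\rho([u,v,w])=\rho(u)\rho(v)\rho(w)-\rho(w)\rho(v)\rho(u),
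\end{equation}
and $\rho(H)\Y$ generates $\End E$. By (\ref{rho}) the $v\in E$ with $\dim\Y v<\infty$ form a submodule. It is zero because $\dim T=\infty$.

We claim that $\Y=\Hom(E,T)$. Let $\mathfrak a$ be the smallest of the spaces $\rho(U)\Y$, for $U$ of finite codimension in $H$. For fixed $b\in V^-$, the conditions $\rho(a)\rho(b)=0$ define a subspace of finite codimension in $H$. Hence (\ref{rho}) shows that $\Y\mathfrak a\subset\Y$ and that $\mathfrak a$ is a left ideal of $\End E$. If $\mathfrak av=0$, then some $\rho(U)$ kills $\Y v$, so $\dim\Y v<\infty$ and $v=0$. Thus $\mathfrak a=\End E$, and the claim follows.

Next we show that $\rho$ is injective on $H$. Let $\rho(a)=0$, that is, $La\subset H$. Then $h(X,X')=XX'a\bmod H$ is a symmetric bilinear map $T\times T\to E$. Take $e_1,e_2\in V^+$ giving a basis of $E$, and $y_1,y_2,y_3\in V^-$. Expanding $e_1e_2y_1y_2y_3\cdot a=0$ modulo $\kk_H$, we obtain
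$$\textstyle\sum_{\tau\in S_3}{\rm sgn}(\tau)\,\rho(y_{\tau3})\,h(\rho(y_{\tau1})e_1,\rho(y_{\tau2})e_2)=0.$$
Let $\rho(y_1)$ and $\rho(y_2)$ send $(e_1,e_2)$ to $(t,0)$ and $(0,t')$, and let $\rho(y_3)$ be injective modulo $t,t'$. This gives $h(t,t')=0$. So the kernel of $\rho$ on $H$ is a proper $L$-submodule of $V^+$, hence zero.

By (\ref{rho}), $\ad a\ad c$ now lies in the ideal $M_{\rm fin}\subset M$ of operators of finite rank, for all $a,c\in H$. The form $(a,c)\mapsto\ad a\ad c\bmod M_{\rm fin}$ on $V^+$ is skew and $L$-equivariant. Since $\rho(H)T=E$, we can write $e_1,e_2$ modulo $H$ as sums of elements $X_ia_i$ with $X_i\in L$, $a_i\in H$. Any $c\in H$ with all $X_ic\in H$ then lies in the radical of the form. The radical is a non-zero submodule, so the form vanishes. By (\ref{width}), $\ad\g\not\subset M_{\rm fin}$, and Lemma \ref{two} applies to $M/M_{\rm fin}$.
\qed

\begin{proposition}\label{large}
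If $V$ has a large subpair, it is of associative, Poisson or Nambu type.
\end{proposition}
\pf
For a subspace $U\subset V^\pm$ put $U^\sharp=\{b\in V^\mp\mid[U,b,U]\subset U\}$. An element of $L$ preserving $U$ preserves $U^\sharp$. Hence $U$ and $U^\sharp$ form a subpair.

Let $H$ be a large subpair of least total codimension, and $E^\pm=V^\pm/H^\pm$. If $E^\pm\ne0$, then $H^\mp=(H^\pm)^\sharp$. Also $E^\pm$ is then irreducible under $[H^+,H^-]$, since the preimage $U$ of an invariant line has $U^\sharp\supset H^\mp$. If $E^-=0$, then $H^+$ is an inner ideal. When its codimension is $1$, the module $U(\g)\otimes_{U(\kk_{H^+})}\C$ has two degrees and Lemma \ref{two} applies. When it is $2$, we use Lemma \ref{compact} or Lemma \ref{codim2}. The case $E^+=0$ is symmetric, so let $E^\pm\neq0$.

For $a,c\in H^+$ and $b\in H^-$, let $x^\pm(a,b)$ be the action of $[a,b]$ on $E^\pm$. Let $q^+(a,c):E^-\to E^+$ be induced by $[a,\cdot,c]$, and define $q^-$ likewise.

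Suppose that both bilinear maps $q^\pm$ have kernels of finite codimension. If $b$ is in the kernel of $q^-$ and $e\in V^+$, then $[e,b]$ preserves $H^-$, hence also $H^+=(H^-)^\sharp$. This says that $x^+(H^+,b)=0$. So $x^+$, and likewise $x^-$, has kernels of finite codimension. Therefore the stabilizer of $H$ has finite codimension in $L=[V^+,V^-]$, and Lemma \ref{compact} applies.

Otherwise, say, $q^+(U,U)\ne0$ for all $U$ of finite codimension in $H^+$. Take $q\ne0$ in the smallest of these spaces. Applying $\ad b$ to $a_1a_2a_3=0$ in $M$ and reordering gives
$$\textstyle\sum_{\rm cyc}\bigl(x^+(a_1,b)\,q^+(a_2,a_3)+q^+(a_2,a_3)\,x^-(a_1,b)\bigr)=0.$$
Fix $a_1,b$, and take $a_2,a_3$ in the kernels of $x^\pm(\cdot,b)$ and $q^+(a_1,\cdot)$. We get $x^+q=-qx^-$ for all elements of the Lie algebra $[H^+,H^-]$. By irreducibility $q$ is bijective. It turns a representation into an anti-representation, so the action is abelian. Hence $\dim E^\pm=1$ and $x^+=-x^-$.

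Let $\alpha,\beta$ be linear forms with kernels $H^+,H^-$, and let $\chi$ be a bilinear extension of $x^+$ to $V^+\times V^-$. There are skew forms $\omega^\pm$ such that
\begin{align*}
\alpha([a,b,c])&=\alpha(c)\chi(a,b)-\alpha(a)\chi(c,b)+\beta(b)\omega^+(a,c),\\
\beta([b,a,d])&=\beta(b)\chi(a,d)-\beta(d)\chi(a,b)+\alpha(a)\omega^-(b,d).
\end{align*}
Then $\alpha([a,b,c])\beta(d)+\alpha(c)\beta([b,a,d])$ is skew under $(a,b)\leftrightarrow(c,d)$, and Lemma \ref{poisson} applies to $\alpha\otimes\beta$.
\qed

\section{Generic elements}

In the rest of the paper $V$ has no large subpair, so Lemma \ref{length} is available.

Take countably many copies of each of $V^+$, $V^-$, $L$. Let $S=\bigoplus S_\lambda$ be the supersymmetric coalgebra of their direct sum, graded by multidegree. Put $\A=\bigoplus S_\lambda^*$, and $W[\A]=\bigoplus\Hom(S_\lambda,W)$ for a superspace $W$. These are polynomial maps, alternating on each copy of $V^\pm$ and symmetric on each copy of $L$. The identity maps of the copies are even elements $\theta_i,\varphi_i,\eta_i$ of the Lie superalgebra $\g[\A]$. We call them {\it variables}, and we call the elements of $\g$ {\it constants}. The even part of $\g[\A]$ is a Lie algebra with a short grading. Let $\V$ be its Jordan pair.

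\begin{definition}\em
An element of $W[\A]$ is {\it negligible} if it is a finite sum $\sum\gamma_jw_j$, where $w_j\in W[\A]$ and the $\gamma_j\in\A$ are scalar forms of positive degree.
\end{definition}

Negligible elements form a homogeneous ideal of $\g[\A]$. They are preserved by linear maps $W\to W'$ and by substituting elements of positive degree for variables. By the sign rule, an odd element may be substituted for a variable which occurs linearly.

Let $\G$ be the Lie algebra generated by the variables, modulo negligible elements, and let $\J=(\G_1,\G_{-1})$. The variables are non-zero in $\J$, as $\dim V^\pm=\infty$. A {\it T-ideal} is a graded ideal of $\G$ stable under substitutions. Elements are {\it independent} if they have no variable in common. We freely identify elements of $\G$ with representatives.

A {\it leading tensor} is a finite sum $\omega=\sum_{j\ge0}u_j\otimes v_j$ with the following properties. The $u_j$ lie in one $\G_i$, the $v_j$ lie in one $\G_{i'}$, and all are homogeneous polynomials. Moreover, $u_0,v_0\ne0$ and $\deg v_0<\deg v_j$ for $j>0$. We regard $\omega$ as an element of $(\g\otimes\g)[\A]$.

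\begin{lemma}\label{negl}
\begin{itemize}
\item[(a)] Let $y,y'$ be disjoint sets of variables. Suppose that $u(y)$ is not negligible, while $w_1(y,y'),\dots,w_n(y,y')$ are. Then there is $s\in S$, involving only $y$, such that $u(s)\ne0$ and all $w_i(s,y')$ are negligible.
\item[(b)] A leading tensor is not negligible.
\item[(c)] The values of a negligible multilinear map are spanned by the values of finitely many maps obtained from it by fixing one argument.
\end{itemize}
\end{lemma}
\pf
(a) Decompose the $w_i$ with multihomogeneous forms $\gamma_j$, and let $\Gamma$ be the set of those not involving $y'$. If $u$ vanished on the annihilator of the ideal $(\Gamma)$, it would factor through the contractions with the $\gamma\in\Gamma$, and so be negligible. Choose $s$ in this annihilator with $u(s)\ne0$.

(b) Replace each variable $y$ by $y+y'$ and take the part of $\omega$ of degree $\deg v_0$ in $y'$. It equals $u_0(y)\otimes v_0(y')$ plus terms whose second factor has positive degree in $y$. Suppose it is negligible. By (a) we can evaluate $y'$ so that it stays negligible and $v_0$ becomes a non-zero vector. Apply to the second factor a linear form equal to $1$ on this vector. We find that $u_0$ is negligible, a contradiction.

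(c) Write the map as $\sum\gamma_jw_j$, with $\gamma_j$ a form in a non-empty set $I_j$ of arguments. We work modulo the span of the values with some argument in a finite set, which we enlarge as needed. Let $I$ have the least size among the $I_j$. We may assume that the $\gamma_j$ with $I_j=I$ are linearly independent. Evaluation at a dual system of tensors expresses each corresponding $w_j$ through terms containing a form in the arguments $I_l\setminus I$, where $I_l\ne I$. So the terms with $I_j=I$ can be replaced by terms with the larger sets $I\cup I_l$. After finitely many steps no terms are left.
\qed

\begin{lemma}\label{FI}
There is $k_0$ with the following property. For each leading tensor $\omega$ there are $n\le k_0$ and $z_0,\dots,z_n$, each a constant or a variable, such that
$\sum_j[u_j,[z_1,\dots,[z_n,[v_j,z_0]]\dots]]$ is not negligible.
\end{lemma}
\pf
The algebra $M_+$ generated by $\ad\g$ is finitely generated and equal to its square. By (\ref{width}) it is not contained in $M_{\rm fin}$. So it has a simple quotient $M_0$ in which operators of finite rank vanish. Each $\g_i$ embeds in $M_0$, because $\g$ is simple. The centroid of $M_0$ is a field of countable dimension, hence $\C$. Therefore $M_0\otimes M_0^{\rm op}$ is simple.

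By Lemma \ref{length}, $M_0$ is spanned by the values of finitely many multilinear monomials $T_i$ in constants and variables. Choose them so that the largest number $d$ of variables in a monomial is as small as possible. Since $\dim M_0=\infty$, we have $d\geq1$. Let $k_0$ be their largest length.

Suppose that all $\sum_j\ad u_j\cdot T_i\cdot\ad v_j\cdot z_0$ are negligible, where $z_0$ is a new variable of any kind. A term whose scalar form involves $z_0$ has finite rank in $z_0$ when the other arguments are fixed. Hence $\sum_ju_jT_iv_j$ is negligible in $M_0[\A]$. By Lemma \ref{negl}(a),(b), $\omega$ has a value $E=\sum a\otimes b\ne0$ such that the maps $E(T_i)=\sum aT_ib$ are negligible. By Lemma \ref{negl}(c), $E(M_0)$ is spanned by the values of finitely many monomials with fewer than $d$ variables.

The ideal generated by $E$ in $M_0\otimes M_0^{\rm op}$ contains all $x_l\otimes x_{l'}$, and $M_0=\sum x_lM_0x_{l'}$. So $M_0$ is a finite sum of spaces $cE(M_0)c'$. This contradicts the choice of $d$.
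\qed

\begin{lemma}\label{active}
For each non-zero homogeneous $u'\in\G$ there is a sign $\epsilon$, called active for $u'$, such that $[u,u']\ne0$ for all non-zero $u\in\J^\epsilon$ independent of $u'$.

Consequently, let $J$ be a T-ideal with $J_1\neq0\neq J_{-1}$. Then any $m$ independent non-zero homogeneous elements occur, once each, in a non-zero Lie monomial which has at most $3m$ other letters, all from $J$.
\end{lemma}
\pf
The map $x\mapsto([x_l,x])_l$ is injective on $\g$, so some $[x_l,u']$ is not negligible. Let $x_l\in V^\epsilon$. An element of $L$ acts on $u'$ as a derivation of $\A$ does, through the variables. Hence the constants $a\in V^\epsilon$ with $[a,u']$ negligible form a proper $L$-submodule, which is zero. The first claim now follows from Lemma \ref{negl}(a).

For an element of $\J^\pm$ the active sign is $\mp$. To join $u$ and $u'$, bracket them with new letters so that $u\in\J^\epsilon$ and $u'\in\G_0$. If $\epsilon$ is active for $u'$, take $[u,u']$. Otherwise first bracket $u'$ with a letter from $J_{-\epsilon}$.
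\qed

\begin{definition}\em
For a T-ideal $J$ and $\omega=\sum u_j\otimes v_j$, the {\it order} $\ord_J\omega$ is the least $n$ such that $\sum_j[u_j,[z_1,\dots,[z_n,v_j]\dots]]\ne0$ for some $z_i\in J$. It is $\infty$ if there is no such $n$.
\end{definition}

Every multilinear Lie monomial is a combination of left-normed ones starting with a prescribed letter. So any monomial in $u_j$, $v_j$ and fewer than $\ord_J\omega$ letters from $J$ vanishes after summation over $j$.

\begin{lemma}\label{hit}
Let $\omega$ have components in $J$, and let $\omega^1,\dots,\omega^m$ be independent copies of it. Let $P,P'$ be Lie monomials, multilinear in $m$ arguments, whose other letters lie in $J$. Assume that they have at most $\ord_J\omega$ letters altogether, and put
$$\Omega=\textstyle\sum P(u^1_{j_1},\dots,u^m_{j_m})\otimes P'(v^1_{j_1},\dots,v^m_{j_m}).$$
Then $\ord_\G\Omega\ge m$. If $J=\G$, then any monomial in the two components of $\Omega$ and fewer than $m$ constants or variables is negligible.
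\end{lemma}
\pf
Expand $[P,[z_1,\dots,[z_n,P']\dots]]$, where $n<m$, by the Leibniz rule. In each term some $v^i$ is not differentiated. The term is then a monomial in $u^i$, $v^i$ and fewer than $\ord_J\omega$ other letters, all in $J$. So it vanishes after summation. If $J=\G$ and some $z_i$ are constants, the other letters are elements of $\g[\A]$ of positive degree, which may be substituted for variables.
\qed

If $\omega$ is leading, and $P$, $P'$ do not vanish on the copies of $u_0$, $v_0$, then $\Omega$ is leading. We can now prove the key result.

\begin{proposition}\label{key}
\begin{itemize}
\item[(a)] Every non-zero T-ideal $J$ has $J_1\ne0\ne J_{-1}$.
\item[(b)] There is $G$ such that $\ord_J\omega<G$ for all non-zero T-ideals $J$ and all leading tensors $\omega$.
\end{itemize}
\end{proposition}
\pf
We first prove (b) for $J=\G$, with the bound $G_0=8m$, where $m=k_0+2$. If $\ord_\G\omega\ge G_0$, Lemma \ref{active} provides $P,P'$ for which $\Omega$ is leading. Then Lemma \ref{hit} contradicts Lemma \ref{FI}.

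(a) By Lemma \ref{active} we may suppose that $J_1\ne0$. Assume that $J_{-1}=0$, and write $\varphi u$ for $[\varphi,u]$. Then $\J^-$ commutes with $J_0$. Applying $\varphi,\varphi'\in\J^-$ to $[u,v]=0$, where $u,v\in J_1$, gives
\begin{equation}\label{skew}
[\varphi u,v]=-[u,\varphi v],\qquad[\varphi u,\varphi'v]+[\varphi'u,\varphi v]=0.
\end{equation}
Take independent non-zero homogeneous $u,v\in J_1$ and $\varphi,\varphi'\in\J^-$ with $\deg\varphi<\deg\varphi'$. Then $\omega=\varphi'u\otimes\varphi v+\varphi u\otimes\varphi'v$ is leading.

We claim that $\ord_J\omega=\infty$. In the least non-vanishing order the letters $z_i$ could be permuted. Those in $J_0$ commute with $\varphi,\varphi'$ and can be absorbed in $v$. Two letters in $J_1$ give degree $2$, hence zero. With no letter we have (\ref{skew}). With one letter $w\in J_1$, (\ref{skew}) turns the sum into $[u,[\varphi'w,\varphi v]+[\varphi w,\varphi'v]]=0$. This proves the claim.

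The active sign of an element $X\in J_0$ must be $+$. So $[X,\varphi v]=\varphi[X,v]\ne0$ for independent non-zero $X,\varphi,v$. Thus left-normed brackets of copies of $\varphi'u$, and of $\varphi v$, are non-zero. Lemma \ref{hit} now gives leading tensors of arbitrarily large $\G$-order, which is impossible.

(b) Let $\ord_J\omega\ge8G_0+2$. Bracket the two components of $\omega$ with new letters from $J$ of active signs. We get a leading tensor with components in $J$ and of order at least $8G_0$. By (a) and Lemmas \ref{active} and \ref{hit}, there is then a leading tensor of $\G$-order at least $G_0$, a contradiction.
\qed

Taking terms of top degree, we see that (b) holds for $u\otimes v$ whenever $u\in\G_i$ and $v\in\G_{i'}$ are non-zero.

\section{Identities and hermitian pairs}

\begin{lemma}\label{nil}
If $x^{(n,y)}=0$ identically for $x\in\J^+$, $y\in\J^-$, then $\J$ is degenerate.
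\end{lemma}
\pf
Suppose not, and take the least $n$ such that $Q_yx^{(n,y)}=0$ identically. Then $n\ge2$, and the same identity holds for $n+1$. Let $h_m$ be the derivative of the map $x\mapsto x^{(m+1,y)}$, so that $Q_yh_{n-1}=Q_yh_n=0$. For $z=x^{(n-1,y)}$ we have $Q_zQ_y=h_{n-1}^2-h_nh_{n-2}$. Indeed, this holds in associative algebras, hence in the $y$-homotope by Macdonald's theorem. So $Q_{Q_yz}=Q_yQ_zQ_y=0$ and $Q_yz=0$, against the choice of $n$.
\qed

\begin{proposition}\label{PI}
If $\J$ is degenerate, then every multilinear identity of $\J$ is an $s$-identity.
\end{proposition}
\pf
{\it Step 1: a subpair with many annihilators.}
Let $I^\pm\subset\J^\pm$ be non-zero subspaces stable under $\G_0$ and under substitutions. We show that the Lie algebra they generate contains a non-zero T-ideal, and that both spaces $\{I^\pm,I^\mp,I^\pm\}$ are non-zero. By Lemma \ref{active} one of these spaces, say $Y=\{I^+,I^-,I^+\}$, is non-zero. It generates the T-ideal $J'=Y+[Y,\J^-]+[[Y,\J^-],\J^-]$. Now $[I^+,I^-]$ is an ideal of $\G_0$ and $[[I^+,I^-],\J^-]\subset I^-$. So $J'\subset I^-+[I^+,I^-]+I^+$. The T-ideal $[J',J']$ is non-zero, and its odd components consist of triple products. Proposition \ref{key}(a) finishes the argument.

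Let $I^\pm$ be the span of the absolute zero divisors in $\J^\pm$. It is stable under substitutions. It is therefore stable under $\G_0$, which acts by differentiating substitutions. Both spaces are non-zero, by Proposition \ref{key}(a) and because $Q_\varphi z$ is an absolute zero divisor together with $z$. Put $P^\pm=\{I^\pm,I^\mp,I^\pm\}$ and $\mathfrak p=P^-+[P^+,P^-]+P^+$. By the above, $\mathfrak p$ contains a non-zero T-ideal $J$.

A finite subset of $P$ consists of sums of triple products of finitely many absolute zero divisors. By Theorem \ref{cited}(a) these generate a nilpotent Lie algebra. A non-zero monomial in them of the greatest odd length lies in $P$ and commutes with the subset. One of the two signs must serve for all finite subsets. So, exchanging the signs if necessary, we have:
\begin{equation}\label{ann}
\mbox{every finite subset of $\mathfrak p$ commutes with some non-zero $z\in P^-$.}
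\end{equation}

{\it Step 2: an associative envelope.}
Consider Lie homomorphisms from $\mathfrak p$ to unital algebras $R$ with an idempotent $e$, such that $P^+\to eR(1-e)$ and $P^-\to(1-e)Re$. We show that the universal one is injective. Let $u\ne0$ be a homogeneous element of the subalgebra generated by a finite set $\Sigma\subset P$. It suffices to find such a homomorphism, defined on this subalgebra, which does not kill $u$.

Take $G$ independent copies of $\Sigma$, and a non-zero monomial $u^*$ in the copies $u^i$ and letters from $J$. Choose $z$ as in (\ref{ann}), commuting with the copies of $\Sigma$ and with these letters. Its centralizer $\kk$ in $\G$ contains $\G_{-1}$, so $\G/\kk$ is a $\kk$-module with two degrees. If all $u^i$ acted on it as zero, (\ref{filt}) would give $u^*\in\kk^{(G)}$, that is, $\ord_\G(z\otimes u^*)>G$. Hence some $u^i$ acts non-trivially, as required.

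Dividing by an ideal which is maximal among those meeting $\mathfrak p$ in zero, we obtain an algebra $R\supset\mathfrak p$, generated by $e$ and $P$, in which every non-zero ideal meets $\mathfrak p$.

{\it Step 3: no identity holds on $P$ in $R$.}
Suppose that the proposition fails. Expanding the identity in $R$ and multiplying by one more letter, we get a non-trivial identity
$$\textstyle\sum_{\sigma,\tau}\lambda_{\sigma\tau}\,b_{\tau1}a_{\sigma1}\cdots b_{\tau n}a_{\sigma n}=0\qquad(a_i\in P^+,\ b_i\in P^-).$$
Take one with the least $n$, and with $\lambda_{\rm id,id}\ne0$. Write the terms beginning with $b_1a_1$ as $b_1a_1w$, where $w$ is a multiple of $1-e$ if $n=1$. By minimality $w$ has a non-zero value $w_0$. The ideal generated by $w_0$ meets $\mathfrak p$, so by Lemma \ref{active} it contains a non-zero $u\in P^+\cup P^-$. Applying Proposition \ref{key}(b) repeatedly, we find a non-zero Lie monomial $v$ in which $u$ occurs $m=3G+3$ times and the other letters lie in $J$.

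Choose $z$ as in (\ref{ann}), commuting with $u$ and with all elements of $P$ used in writing $w_0$, $u$ and $v$. Let $H$ be the centralizer of $z$ in $P^+$. Then $zH=Hz=0$ in $R$, since $zs$ and $sz$ lie in different Peirce components. Putting $b_1=z$ in the identity gives $zP^+w_0=0$. For $s\in H$ we have $zabs=z\{a,b,s\}$. Hence
\begin{equation}\label{kill}
zP^+K=0,
\end{equation}
where $K$ is the ideal generated by $w_0$ in the subalgebra generated by $e$, $H$ and $P^-$. Note that $u\in K$.

Let $F_k$ be the span of the words $za_1b_1a_2\cdots b_{j-1}a_j$ with $j\le k$, $a_i\in P^+$, $b_i\in P^-$, and let $F_0=0$. Modulo $F_{k-1}$, a word with $j=k$ is alternating in the $a_i$ and in the $b_i$. For $b\in P^-$ and $s\in H$, right multiplication by $bs$ on $F_k$ is the commutator with $[b,s]$. By the Leibniz rule it replaces one $a_i$ by $\{a_i,b,s\}$, or one $b_i$ by $-\{b_i,s,b\}$. So it preserves $F_k$. If $b$ or $s$ is $u$, it maps $F_k$ into $F_{k-1}$. Indeed, we can move the new letter to the front, and $z\{a,b,s\}=0=za\{b_i,s,b\}$ by (\ref{kill}).

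It follows that $zWv=0$ for every word $W$ with at most $3G$ letters from $P^+$. By Proposition \ref{key}(b) there is $t=[z,[z_1,\dots,[z_j,v]\dots]]\ne0$ with $j<G$ and homogeneous $z_i\in J$. In $R$ it is a combination of words in which $v$ stands to the left of $z$. Therefore every word in a monomial formed from two copies of $t$ and fewer than $G$ letters of $J$ contains a subword $zWv$ as above. So $\ord_J(t\otimes t)\ge G$, a contradiction.
\qed

Since $x^{(n,y)}=0$ does not hold in all special pairs, Lemma \ref{nil} and Proposition \ref{PI} show, for either sign, that
\begin{equation}\label{notnil}
\theta^{(n,\varphi)}\mbox{ is not negligible for any }n.
\end{equation}

\begin{proposition}\label{sid}
All $s$-identities hold in $\V$, hence in $V$.
\end{proposition}
\pf
Suppose that an $s$-identity $f$, say with values in $\V^+$, does not vanish. Its values on constants span an $L$-submodule, hence all of $V^+$. For variables $\theta,\varphi$, consider the Bergmann operator $B=1-\{\theta,\varphi,\cdot\}+Q_\theta Q_\varphi$. Its image $H=B\V^+$ is an inner ideal. Let $\kk=\kk_H$ in the even part of $\g[\A]$. The pair of $\kk/\kk^{(1)}$ is special, so $f(B\theta_1,B\theta_2,\dots;\varphi_1,\varphi_2,\dots)\in\kk^{(1)}$.

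Take $k$ copies of this element, with the same $\theta,\varphi$ and disjoint other variables, where $k$ is as in Lemma \ref{length}. Form their iterated triple product $b$, with new variables in the middle places. By (\ref{filt}), $b\in\kk^{(k)}$. Write $b=\sum b_i$, with $b_i$ of degree $i$ in $\theta$. Then $b_0\ne0$, since $V^+=[V^+,V^-,V^+]$.

For $j\le k$ we have $\ad\eta_1\cdots\ad\eta_j\,b\in H$. Let $B^{-1}=\sum C_n$ be the formal inverse, with $C_n$ of degree $n$ in $\theta$. Then $\sum_iC_{n-i}\ad\eta_1\cdots\ad\eta_j\,b_i=0$ for all large $n$. Evaluate all variables except $\theta,\varphi$ at constants, so that $b_0$ becomes a non-zero vector. By Lemma \ref{length},
$$\textstyle\sum_iC_{n-i}Tb_i=0$$
for all $T$ in the image of $U(L)$ in $\End V^+$. By the density theorem this holds for all $T\in\End V^+$.

Take $T=\alpha(\cdot)x$, where $x\in V^+$ is arbitrary and $\alpha(b_0)=1$. Then $C_nx=\sum_{i\ge1}\pm\alpha(b_i)C_{n-i}x$. So $C_n\theta'$ is negligible for large $n$. But $B^{-1}(\theta-Q_\theta\varphi)=\sum\theta^{(n,\varphi)}$ \cite[\S3]{L}, and this contradicts (\ref{notnil}).
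\qed

\begin{proposition}\label{Hne0}
The ideal $\HH$ does not vanish on $V$.
\end{proposition}
\pf
Otherwise it vanishes on $\J$, which is then non-degenerate by Proposition \ref{PI}. Put $w_i=\theta^{(i,\varphi)}$. By Theorem \ref{cited}(b), there is a least $N\geq0$ such that every Jordan polynomial which is multilinear and alternating in $N+1$ of its arguments vanishes in $\J$ when these are $w_1,\dots,w_{N+1}$. Clearly $N\ge1$. Choose a homogeneous polynomial $P$, alternating in $N$ arguments, with $P(w_1,\dots,w_N)\ne0$, and put
$$\omega=\textstyle\sum_{i=1}^{N+1}(-1)^i\,w_i\otimes P(w_1,\dots,\widehat{w_i},\dots,w_{N+1}).$$
By (\ref{notnil}) this is a leading tensor, whose leading term is the one with $i=N+1$.

Let $J=\J^-+[\J^+,\J^-]+\J^+$. Any monomial in the components of $\omega$ and letters from $J$ is alternating in $w_1,\dots,w_{N+1}$. It vanishes if its value lies in $\J$, and then by Lemma \ref{active} also if it lies in $\G_0$. So $\ord_J\omega=\infty$, against Proposition \ref{key}(b).
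\qed

\begin{proposition}\label{herm}
We have $V\cong H(R,*)$, where $R$ is generated by $V$ and has no non-zero proper graded $*$-ideals.
\end{proposition}
\pf
Define subspaces of $\mathfrak S$ by $\HH_0=\HH$ and $\HH_{j+1}^\pm=\{\HH_j^\pm,\HH_j^\mp,\HH_j^\pm\}$. They are stable under inner derivations. By Proposition \ref{Hne0} and simplicity, the values of each of them span $V$. The associative identity
$$y\{h,h',h''\}=\{y,h,h'\}h''+\{y,h'',h'\}h-h'\{h,y,h''\}$$
shows that $\mathfrak S^\mp\HH_{j+1}^\pm\subset\HH_j^\mp\HH_j^\pm$. So for $h\in\HH_n$ and variables $z_1,\dots,z_n$ of alternating signs, $z_1\cdots z_nh$ is a sum of products of elements of $\HH$. For even $n$, Theorem \ref{cited}(b) then shows that
\begin{equation}\label{eat}
z_1\cdots z_nh+hz_n\cdots z_1\mbox{ is a Jordan polynomial.}
\end{equation}

Let $\tilde R$ be the associative algebra generated by bases of $V^\pm$, with the only relation that a product of two generators of the same sign is zero. Let $*$ be the involution equal to $\pm1$ on the generators from $V^\pm$, and let $\tilde V\subset H(\tilde R,*)$ be the subpair they generate. By Proposition \ref{sid} there is a homomorphism $\pi:\tilde V\to V$ fixing the generators. Let $K$ be its kernel and $R=\tilde R/(K)$. Under the sign rule, the sum of a word $W$ of degree $\pm1$ and its reverse becomes $W\pm W^*$.

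Suppose that $x\in\tilde V^+$ lies in $(K)$. Write $x$ as a sum of words $W$ in elements of $\tilde V$, each containing a letter from $K$. Let $y\in\tilde V^-$, and let $h$ be a value of $\HH_n^+$ with $n$ large. Then $[x,y,h]=\sum(Wyh+(Wyh)^*)$. By (\ref{eat}) each summand is a multilinear polynomial in the bracket with one argument in $K$, so it lies in $K$. Hence $[\pi(x),V^-,V^+]=0$ and $\pi(x)=0$. Thus $V$ embeds in $R$.

Every element of $V$ is a sum of values of $\HH$. By Theorem \ref{cited}(b), $W\pm W^*\in V^\pm$ for every word $W$ of degree $\pm1$ in $R$. So $V=H(R,*)$. This remains true after division by a graded $*$-ideal which is maximal among those meeting $V$ in zero. A non-zero graded $*$-ideal of the quotient meets $V$, hence contains $V$, hence is everything.
\qed

\end{document}
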